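\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\g}{\mathfrak g}
\newcommand{\Mo}{M_{ort}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\hh}{h}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Bun}{Bun}
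\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Orthogonal bundles and pencils of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By restricting to the lines through a point, we find the irreducible components of the moduli space $\Mo(r,n)$ of stable rank $r$ orthogonal bundles on $\PP^2$ with $c_2=n$, for all $r$ and $n$ and with no assumption on the splitting type. For $r\ge5$ it is non-empty exactly when $n\ge r$ and $n\neq6$. It is then irreducible and unirational, and it is rational if $n$ is odd. Irreducibility is a case of a theorem on principal bundles, valid for every connected reductive group and every topological type.
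\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An \emph{orthogonal bundle} is a vector bundle with a nowhere degenerate symmetric bilinear form. This paper is about the moduli space $\Mo(r,n)$ of stable orthogonal bundles on $\PP^2$ of rank $r$ and Chern classes $(c_1,c_2)=(0,n)$. We write $\Mo^0(r,n)$ for the open subset of those which are trivial on some line.

The corresponding moduli spaces of bundles without a form, and of symplectic bundles, are irreducible by theorems of Hulek \cite{Hu80} and Ottaviani \cite{Ott}. The orthogonal case was raised in \cite[Problem 7.8]{Ott}. Abuaf and Boralevi \cite[Theorem 3.4]{AB} proved that $\Mo^0(r,n)$ is irreducible when $n$ is even and either $r=n\ge4$ or $r=n-1\ge7$. In \cite[Section 6.3]{AB} they ask about the other ranks, and about odd $n$, for which $\Mo^0(r,n)$ is empty.

More is known for bundles with a trivialization on a line. For a simple and simply connected structure group, their moduli spaces are irreducible by a theorem of Braverman, Finkelberg and Gaitsgory \cite{BFG}. The orthogonal case is studied through ADHM data in \cite{JMW,Ch1,Ch2}. From \cite{BFG} one can deduce that $\Mo^0(r,n)$ has at most one component for $r\ge5$, and we do not claim that fact as new. These results do not apply to odd $n$, and they do not say when stable bundles exist. Stable principal bundles with large $c_2$ were constructed by Balaji \cite{Bal}, and orthogonal instantons on higher-dimensional projective spaces are treated in \cite{AMM}.

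We settle existence and irreducibility for all $(r,n)$. There are no stable orthogonal bundles of rank $2$, and for higher rank we obtain the following.

\medskip
\noindent\textbf{Theorem \ref{main}.} \emph{Let $r\ge3$. The space $\Mo(r,n)$ is non-empty if and only if $n\ge r$, $n\ne4,6$ and, in case $r=3$, $n\equiv0,3\pmod 4$. When this holds, it is smooth of dimension $(r-2)n-\binom r2$, and:}
\begin{enumerate}
\item \emph{It is irreducible if $r\ne4$. For $r=4$ it has $\lfloor n/4\rfloor-1$ components if $n$ is even, and $\lfloor(n+1)/4\rfloor$ components if $n$ is odd.}
\item \emph{On a general line, the general bundle of each component splits as $\OO^r$ if $n$ is even, and as $\OO(1)\oplus\OO^{r-2}\oplus\OO(-1)$ if $n$ is odd.}
\item \emph{Every component is unirational. It is rational if $n$ is odd or $r\le4$, and stably rational if $n\equiv2\pmod4$.}
\end{enumerate}
\medskip

In particular $\Mo^0(r,n)$ is dense for even $n$, and the cases $r=n=4$ and $r=n=6$ of the theorem of \cite{AB} concern empty spaces. Ranks $3$ and $4$ reduce to classical results on rank $2$ bundles. For $r\ge5$, irreducibility comes from a general statement.

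\medskip
\noindent\textbf{Theorem \ref{general}} (for semistable bundles)\textbf{.} \emph{Let $G$ be a connected reductive group. The stack of semistable principal $G$-bundles on $\PP^2$ of a given topological type is either empty, or smooth and irreducible.}
\medskip

We use no monads. We adapt to principal bundles the prioritary sheaves of Hirschowitz and Laszlo \cite{HiL} and Walter \cite{Wal}, and we restrict to a pencil of lines, as was done in rank $2$ in \cite{Bar,Hu79}. The main point is that $\Bun_G(\PP^1)$ has a stratum of codimension one only in its neutral component. In every other topological type, and so for odd $n$, the general bundle has no jumping line through a given point. It is then described by a single extension class. In the neutral type we describe a bundle by local data at its jumping lines. That idea goes back to Hurtubise \cite{Hur}, and it also underlies the factorization property in \cite{BFG}.

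Section 2 contains the facts about restriction to lines. In section 3 we construct two families of bundles, state as a key lemma that they contain the general bundle, and deduce the two theorems. The key lemma is proved in section 4, and the assertions on low ranks and rationality in section 5. Section 6 gives an existence criterion for other simple groups and states what remains open.

\section{Orthogonal and principal bundles on $\PP^2$}

\subsection{Notation}

The ground field is $\C$, and stability means slope stability. For a self-dual bundle $E$ on $\PP^2$ this agrees with Gieseker stability. Indeed, suppose that $E$ is Gieseker stable and has a proper torsion-free quotient $Q\neq0$ of degree $0$. Then $\chi(Q^*)=\chi(Q^{**})\ge\chi(Q)$, so $Q^*\subset E^*\simeq E$ destabilizes $E$, a contradiction.

A bundle $E\in\Mo(r,n)$ is simple. So its form is unique up to a scalar, and isomorphic members of $\Mo(r,n)$ are isometric. Its determinant is trivial, so it comes from an $\SO(r)$-bundle. The adjoint bundle is $\Lambda^2E$, and $c_2(\Lambda^2E)=(r-2)n$. By stability and Riemann--Roch,
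\begin{equation}\label{chi}
\hh^1(E)=-\chi(E)=n-r,
\end{equation}
so $n\ge r$. The space $\Mo(r,n)$ is smooth of pure dimension $(r-2)n-\binom r2$ if it is non-empty \cite[Lemma 2.5]{AB}. It is empty for $r=2$, because $\SO(2)=\Gm$.

Let $G$ be a connected reductive group with Lie algebra $\g$. We fix a maximal torus and a set of positive roots. The group $\pi_1(G)$ is the lattice of cocharacters modulo the coroots, and we also regard cocharacters as elements of $\g$. We call $G$ simple if $\g$ is simple. In that case $\theta$ is the highest root and $h^\vee=\frac14\tr_\g\big((\theta^\vee)^2\big)$ is the dual Coxeter number. For a $G$-bundle $P$ and a representation $V$, the associated vector bundle is $P[V]$, and $\ad P=P[\g]$. We call $P$ semistable if $\ad P$ is. The stack of $G$-bundles on a variety $S$ is $\Bun_G(S)$.

Fix a point $p\in\PP^2$. Let $\sigma:X\to\PP^2$ be its blow-up, $D$ the exceptional curve, and $\pi:X\to C=\PP^1$ the projection whose fibres are the lines through $p$. Let $H$ be the pull-back of the class of a line and $\Phi$ the class of a fibre. Then
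$$H^2=H\Phi=D\Phi=1,\qquad \Phi^2=HD=0,\qquad \cV:=\pi_*\OO_X(H)=\OO\oplus\OO(1).$$
Over $\A^1=C\setminus\{\infty\}$ we identify $X$ with $\A^1\times\PP^1$, with coordinates $(z,w)$ such that $D=\{w=\infty\}$.

\begin{lem}\label{blowup}
Pull-back identifies $\Bun_G(\PP^2)$ with the open substack of $\Bun_G(X)$ of bundles which are trivial on $D$.
\end{lem}

\begin{proof}
The functor $\sigma^*$ is fully faithful, because $G$ is affine and $\sigma_*\OO_X=\OO_{\PP^2}$ after any change of base. It is \'etale, because $\HH^i(\ad P)=\HH^i(\sigma^*\ad P)$. So it is an open immersion. Now take a bundle which is trivial on $D$, and embed $G$ in $\GL(N)$. The associated vector bundle is a pull-back \cite{Sch}. Its reduction to $G$ is a section of a fibration with affine fibre $\GL(N)/G$, so it descends as well.
\end{proof}

We use this identification without further mention.

\subsection{Bundles on a line}

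We recall some facts from \cite{Gro,Ram}. Every $G$-bundle on $\PP^1$ is isomorphic to the bundle $P_\lambda$ induced from $\OO(1)$ by a unique dominant cocharacter $\lambda$. Its adjoint bundle is the sum of a trivial bundle and of the line bundles $\OO(\langle\alpha,\lambda\rangle)$, where $\alpha$ runs over the roots. The stack $\Bun_G(\PP^1)$ is smooth, and its components are indexed by the class of $\lambda$ in $\pi_1(G)$. The bundle $P_\lambda$ is a locally closed stratum of codimension
$$\delta(\lambda):=\hh^1(\ad P_\lambda)=\sum_{\alpha>0}\max\{0,\langle\alpha,\lambda\rangle-1\}.$$
Each class in $\pi_1(G)$ contains exactly one dominant $\mu$ with $\delta(\mu)=0$, its minuscule representative. The bundle $P_\mu$ is called \emph{rigid}.

\begin{lem}\label{roots}
If $G$ is simple and $\delta(\lambda)=1$, then $\lambda=\theta^\vee$. In particular the class of $\lambda$ in $\pi_1(G)$ is zero.
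\end{lem}

\begin{proof}
We must have $\langle\theta,\lambda\rangle=2$, and $\langle\alpha,\lambda\rangle\le1$ for all other positive roots $\alpha$. For such an $\alpha$, the number $\langle\alpha,\theta^\vee\rangle$ is $0$ or $1$. If it is $1$, then $\theta-\alpha$ is a positive root, which forces $\langle\alpha,\lambda\rangle=1$. So $\lambda$ and $\theta^\vee$ agree on all roots not orthogonal to $\theta$. The span of these roots is stable under every reflection of the Weyl group. As the root system is irreducible, this span is the whole space.
\end{proof}

\subsection{Prioritary bundles and smoothness}

By the \emph{topological type} of a $G$-bundle $P$ on $\PP^2$ we mean the following pair $(\xi,c)$. The element $\xi\in\pi_1(G)$ is the class of the restriction of $P$ to a line. The tuple $c$ lists the numbers $c_2(P[\mathfrak s])$, where $\mathfrak s$ runs over the simple ideals of $\g$. Both are locally constant in families.

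\begin{defn}
A $G$-bundle $P$ on $\PP^2$ is \emph{prioritary} if $\HH^2(\ad P(-1))=0$. We denote by $\cP_G(\xi,c)$ the open substack of $\Bun_G(\PP^2)$ of prioritary bundles of type $(\xi,c)$.
\end{defn}

By Serre duality the condition reads $\HH^0(\ad P(-2))=0$. It holds for semistable bundles. It also holds for the $\SO(r)$-bundle of a semistable orthogonal bundle $E$, since $\Hom(E,E(-2))=0$. It implies $\HH^2(\ad P)=0$, so $\cP_G(\xi,c)$ is smooth. We say that the \emph{general} bundle has some property if all bundles in a dense open substack have it.

\begin{lem}\label{good}
Let $G$ be simple, and let $P$ be general in $\cP_G(\xi,c)$.
\begin{enumerate}
\item If $\xi\neq0$, then $P$ is rigid on every fibre of $\pi$.
\item If $\xi=0$, then $P$ is trivial on all fibres except those over finitely many points $z_1,\dots,z_k\in\A^1$. On each of these it is $P_{\theta^\vee}$, and the Kodaira--Spencer class at $z_i$ of the family of restrictions to the fibres is non-zero.
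\end{enumerate}
\end{lem}

\begin{proof}
Let $S$ be a smooth irreducible variety with a smooth morphism to $\cP_G(\xi,c)$. It suffices to prove the statement for the general point of $S$. For any line $\ell$, the map $\HH^1(\ad P)\to\HH^1(\ad P|_\ell)$ is onto, so $S\to\Bun_G(\ell)$ is smooth. Hence the general bundle is rigid on $\pi^{-1}(\infty)$, and the morphism $S\times\A^1\to\Bun_G(\PP^1)$ given by the other fibres is smooth.

The preimage $S_\lambda$ of $P_\lambda$ is therefore smooth of codimension $\delta(\lambda)$ in $S\times\A^1$, and only finitely many $\lambda$ occur. If $\delta(\lambda)\ge2$, then $S_\lambda$ does not dominate $S$. With Lemma \ref{roots}, this proves everything except the last assertion. By generic smoothness, $S_{\theta^\vee}\to S$ is \'etale over a dense open subset of $S$. There, $\partial/\partial z$ is not tangent to $S_{\theta^\vee}$. The tangent space of $S_{\theta^\vee}$ is the kernel of the Kodaira--Spencer map, so we are done.
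\end{proof}

\section{Irreducibility results}

\subsection{Two families of bundles}\label{families}

Here $G$ is simple. We begin with the case $\xi=0$. Let $\varphi:\SL(2)\to G$ be the homomorphism attached to $\theta$. Let $e_0,f_0\in\g$ be the images of the upper and lower elementary nilpotent matrices, and let $\Omega=\Ad(G)e_0$ be the minimal nilpotent orbit. For $a\in\C$ and $e\in\Omega$ put
$$u_{a,e}(z,w)=\exp\frac{e}{z(w-a)}.$$
Glue the trivial bundles on the charts $\{z\ne0\}$ and $\{w\neq a\}$ of $\A^1\times\PP^1$ by the rule $s_2=u_{a,e}s_1$. The result extends over the missing point $(0,a)$. To see this, we may translate and conjugate so that $(a,e)=(0,e_0)$. Then the identity
\begin{equation}\label{factor}
\begin{bmatrix}1&1/(zw)\\0&1\end{bmatrix}
\begin{bmatrix}0&-1/z\\z&w\end{bmatrix}=
\begin{bmatrix}1/w&0\\z&w\end{bmatrix}
\end{equation}
provides a third chart $\{w\ne\infty\}$. The images under $\varphi$ of the last two matrices are its transition functions to the first and to the second chart.

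We call this bundle $P_{a,e}$. Since $u_{a,e}=1$ on $D$, it comes with a \emph{framing}, by which we mean a trivialization along $D$. The right-hand side of \eqref{factor} describes an extension of $\OO(1)$ by $\OO(-1)$ whose class is $z$ times a generator of $\HH^1(\OO(-2))$. So the fibre of $P_{a,e}$ over $z=0$ is $P_{\theta^\vee}$, with non-zero Kodaira--Spencer class.

Now let $y=\{(z_i,a_i,e_i)\}$ be a set of $k$ points of $\C^2\times\Omega$ with distinct $z_i$. Start from the trivial bundle on the complement in $X$ of the fibres $\pi^{-1}(z_i)$. Along each of these fibres, glue in the translate of $P_{a_i,e_i}$ through its first chart. We obtain a bundle $P(y)$. It is trivial on $D$ and on $\pi^{-1}(\infty)$, so it is a semistable bundle on $\PP^2$. If we write $e_i=\Ad(g_i)e_0$, all transition functions are regular in $(z_i,a_i,g_i)$. Hence the $P(y)$ form a family over an open subset $Y_k$ of the rational variety $(\C^2\times G)^k$.

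Next let $\xi\neq0$, with minuscule representative $\mu$. It defines a grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$. Let $L$ be the centralizer of $\mu$. For an $L$-bundle $R$ on $C$, let $\tilde R$ be the twist of $\pi^*R$ by $\OO_X(H)$ through the central cocharacter $\mu$. Put
$$N_R:=\HH^1(X,\tilde R[\g_1])=\HH^1(C,R[\g_1]\otimes\cV).$$
Since $\g_1$ is abelian, a class $\eta\in N_R$ defines a bundle under the parabolic subgroup $L\ltimes\exp\g_1$. Let $P(R,\eta)$ be the induced $G$-bundle on $X$. These bundles form a family over the vector space $N_R$.

\begin{lem}[Key lemma]\label{key}
Let $G$ be simple, let $V$ be a representation of $G$, and suppose that $\cP_G(\xi,c)$ is non-empty.
\begin{enumerate}
\item If $\xi=0$, then $c=2h^\vee k$ for an integer $k\ge0$, and the general bundle is $P(y)$ for a set $y$ of $k$ points. One has
$$c_2(P(y)[V])=\tfrac k2\tr_V\big((\theta^\vee)^2\big).$$
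The isomorphisms $P(y)\to P(y')$ correspond to the elements of $G$ that carry $y$ to $y'$.
\item If $\xi\ne0$, there is a rigid $L$-bundle $R$, depending only on $(\xi,c)$, such that the general bundle is $P(R,\eta)$ for some $\eta\in N_R$. It is induced from $\OO(1)$ by a cocharacter $\nu$ in the coroot lattice of $G$, and
$$c_2(P(R,\eta)[V])=-\tfrac12\tr_V(\mu^2)-\tr_V(\mu\nu).$$
Two classes in $N_R$ give isomorphic bundles if and only if they lie in one orbit of $\Aut R$.
\end{enumerate}
\end{lem}

The proof occupies section 4. We first draw the consequences.

\subsection{Principal bundles}

\begin{thm}\label{general}
Let $G$ be a connected reductive group. Every non-empty stack $\cP_G(\xi,c)$ is smooth and irreducible. The same is therefore true of its open substack of semistable bundles, when this is non-empty. If $G$ is simple, $\cP_G(\xi,c)$ is dominated by a rational variety.
\end{thm}

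\begin{proof}
Suppose that $G$ is simple. The preimage of $\cP_G(\xi,c)$ in $Y_k$, or in $N_R$, is open by Lemma \ref{blowup}, and its image is dense by Lemma \ref{key}. This proves the theorem for simple groups.

In general, let $G_1,\dots,G_m$ be the simple factors of the adjoint group. The homomorphism $G\to G'=G/[G,G]\times\prod G_i$ is onto, with finite central kernel $Z$. So $\Bun_G(\PP^2)\to\Bun_{G'}(\PP^2)$ is \'etale. It is injective on points because $\HH^1(\PP^2,Z)=0$. A torus bundle on $\PP^2$ is determined by its degree. Hence the topological space of $\cP_G(\xi,c)$ is open in that of a product of irreducible stacks $\cP_{G_i}(\xi_i,c_i)$.
\end{proof}

\subsection{Main Theorem}

Let $G=\SO(r)$ with $r\ge5$. This group is simple and $\pi_1(G)$ has order two. The coroot lattice consists of the integer vectors with even sum.

If $\xi=0$, then $\theta^\vee=(1,1,0,\dots,0)$, and Lemma \ref{key} applied to $V=\C^r$ gives $n=2k$.

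If $\xi\ne0$, then $\mu=(1,0,\dots,0)$ and $L=\Gm\times\SO(r-2)$. So $R$ consists of a line bundle $\OO(-b)$ and a rigid orthogonal bundle $W$ of rank $r-2$. The same lemma gives $n=2b-1$. Since $\nu$ has even sum,
\begin{equation}\label{W}
W=\begin{cases}\OO^{r-2}&\text{if $b$ is even,}\\ \OO(1)\oplus\OO^{r-4}\oplus\OO(-1)&\text{if $b$ is odd,}\end{cases}
\qquad N_R=\HH^1(C,W\otimes\cV(-b)).
\end{equation}
Every prioritary bundle deforms to a general one, so we have shown:
\begin{equation}\label{parity}
\text{a prioritary $\SO(r)$-bundle has $\xi=0$ if and only if $n$ is even.}
\end{equation}

Existence will follow by induction on the rank.

\begin{lem}\label{step}
If $3\le r<n$ and $\Mo(r,n)\neq\emptyset$, then $\Mo(r+1,n)\ne\emptyset$.
\end{lem}

\begin{proof}
Take $E\in\Mo(r,n)$, and let $E_0$ be the orthogonal sum $E\oplus\OO$. It is prioritary, so it has a versal family $(E_t)$ of orthogonal deformations over a smooth connected base.

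Let $F\subset E_0$ have rank $s$ with $2\le s\le r-1$. Then $F\cap E$ is a non-zero subsheaf of $E$ of rank less than $r$, and $\deg F\le\deg(F\cap E)<0$. For each $s$, the absence of subsheaves of rank $s$ and degree $\ge0$ is an open condition (see the proof of \cite[Proposition 2.3.1]{HL}). So it holds for general $t$ and these values of $s$. A subsheaf of degree $\ge0$ and rank $1$ or $r$ gives a section of $E_t$ or of $E_t^*\simeq E_t$. It is thus enough to show that $\HH^0(E_t)=0$ for general $t$.

If this fails, then $\hh^0(E_t)=1$ for all $t$ near $0$, and the section $1$ of the summand $\OO$ extends to the family. Its cup product with every class in $\HH^1(\Lambda^2E_0)$ then vanishes. But $\Lambda^2E_0=\Lambda^2E\oplus E$, and on the summand $\HH^1(E)$ this product is, up to sign, the identity of $\HH^1(E)$. That space is non-zero by \eqref{chi}, a contradiction.
\end{proof}

\begin{thm}\label{main}
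Let $r\ge3$. The space $\Mo(r,n)$ is non-empty if and only if $n\ge r$, $n\ne4,6$ and, in case $r=3$, $n\equiv0,3\pmod 4$. When this holds, it is smooth of dimension $(r-2)n-\binom r2$, and:
\begin{enumerate}
\item It is irreducible if $r\ne4$. For $r=4$ it has $\lfloor n/4\rfloor-1$ components if $n$ is even, and $\lfloor(n+1)/4\rfloor$ components if $n$ is odd.
\item On a general line, the general bundle of each component splits as $\OO^r$ if $n$ is even, and as $\OO(1)\oplus\OO^{r-2}\oplus\OO(-1)$ if $n$ is odd.
\item Every component is unirational. It is rational if $n$ is odd or $r\le4$, and stably rational if $n\equiv2\pmod4$.
\end{enumerate}
\end{thm}

\begin{proof}
Smoothness and dimension were recalled in section 2. Ranks $3$ and $4$ are treated in Proposition \ref{low}, so let $r\ge5$. The conditions $n\ge r$ and $n\neq6$ are necessary by \eqref{chi} and Lemma \ref{six}. If they hold, then $\Mo(4,n)$ is non-empty by Proposition \ref{low}, and repeated use of Lemma \ref{step} shows that $\Mo(r,n)$ is non-empty.

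By \eqref{parity}, all members of $\Mo(r,n)$ have the same type $(\xi,c)$, where $c=(r-2)n$. So $\Mo(r,n)$ is the image of an open substack of $\cP_{\SO(r)}(\xi,c)$. It is irreducible and unirational by Theorem \ref{general}. Part (2) follows from Lemma \ref{good}. The rest of part (3) is proved in Propositions \ref{odd} and \ref{even}.
\end{proof}

\section{The key lemma}

In this section $G$ is simple. The proof of Lemma \ref{key} has three steps.
\begin{enumerate}
\item We classify the bundles which are rigid on all fibres of $\pi$. This settles the case $\xi\ne0$.
\item We show that the $P_{a,e}$ are the only framed local models at the jumping lines allowed by Lemma \ref{good}.
\item We put the local models together and compute the second Chern class. This settles the case $\xi=0$.
\end{enumerate}

\subsection{Bundles without jumping lines}

Let $\xi\neq0$, and let $P^0$ be the bundle on $X$ induced from $\OO_X(H)$ by $\mu$. An automorphism of $P_\mu$ preserves the Harder--Narasimhan filtration of $\ad P_\mu$, and hence the reduction to $L\ltimes\exp\g_1$. It follows that
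$$\Aut P_\mu=L\ltimes\big(\g_1\otimes\HH^0(\OO(1))\big);$$
see also \cite{Ram}. So the group scheme over $C$ of automorphisms of $P^0$ along the fibres is $\cA=L\ltimes(\g_1\otimes\cV)$.

Let $\mathcal U\subset\Bun_G(X)$ be the open substack of bundles which restrict to $P_\mu$ on every fibre. For $P$ in $\mathcal U$, the scheme of fibrewise isomorphisms $P^0\to P$ maps onto $C$. It is smooth over $C$ because $\HH^1(\ad P_\mu)=0$. So it is an $\cA$-torsor, and $P$ is the twist of $P^0$ by this torsor. The same holds in families, and therefore $\mathcal U$ is the stack of $\cA$-torsors on $C$.

An $\cA$-torsor amounts to an $L$-bundle $R$ together with a torsor under the vector bundle $R[\g_1]\otimes\cV$. Hence the bundles in $\mathcal U$ are the $P(R,\eta)$. The isomorphism class of $P(R,\eta)$ determines, and is determined by, that of $R$ and the $\Aut R$-orbit of $\eta$.

\begin{proof}[Proof of Lemma \ref{key}(2)]
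The morphism $\mathcal U\to\Bun_L(C)$ is smooth, since coherent sheaves on $C$ have no $\HH^2$. By Lemmas \ref{blowup} and \ref{good}, the general bundle of $\cP_G(\xi,c)$ is thus $P(R,\eta)$ with $R$ rigid. Let $R$ be induced from $\OO(1)$ by $\nu$.

Topological invariants do not depend on $\eta$. For $\eta=0$, the bundle associated with $V$ is the sum of the line bundles of class $\langle\beta,\mu\rangle H+\langle\beta,\nu\rangle\Phi$, where $\beta$ runs over the weights of $V$. Since $c_1=0$, we have $c_2=-\mathrm{ch}_2$, which gives the formula for $c_2$. The restriction to $D$ has the class of $\nu$ in $\pi_1(G)$. This class is zero, as the bundle comes from $\PP^2$.

Since $\langle\theta,\mu\rangle=1$, exactly one simple root $\alpha$ is not a root of $L$. So $\nu\equiv m\alpha^\vee$ modulo the coroots of $L$, for some integer $m$. The coroots of $L$ are orthogonal to $\mu$ for the Killing form $\kappa$, and $\alpha^\vee$ is not. The equation
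$$c=-\tfrac12\kappa(\mu,\mu)-m\,\kappa(\mu,\alpha^\vee)$$
therefore determines $m$. It thus determines the class of $R$ in $\pi_1(L)$, and so the rigid bundle $R$ itself.
\end{proof}

\subsection{The local model at a jumping line}

\begin{lem}\label{local}
Let $P$ be a framed $G$-bundle on $U\times\PP^1$, where $U$ is a neighbourhood of $0\in\A^1$. Suppose that its fibre over $0$ is $P_{\theta^\vee}$, with non-zero Kodaira--Spencer class. Then there is a unique $(a,e)\in\C\times\Omega$ such that $P\simeq P_{a,e}$, as framed holomorphic bundles, over a small disc around $0$.
\end{lem}

\begin{proof}
Since $\hh^1(\ad P_{\theta^\vee})=1$, the family $P_{0,e_0}$ is versal at $z=0$. So, forgetting framings, $P$ is its pull-back by a holomorphic germ $z\mapsto zv(z)$ with $v(0)\ne0$. Conjugation by $\theta^\vee(\sqrt{v(z)})$ turns the transition function of this pull-back into $u_{0,e_0}$. Thus $P$ is $P_{0,e_0}$, with its framing changed by a holomorphic germ $g(z)\in G$.

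For any such germ, write $g:(a,e)\to(a',e')$ if $u_{a',e'}\,g\,u_{a,e}^{-1}$ is holomorphic at the general point of $\{z=0\}$. By Hartogs' theorem, this means that multiplication by $g(z)$ in the first chart extends to an isomorphism $P_{a,e}\to P_{a',e'}$. On $D$ this isomorphism is $g$. These arrows can be composed, and we have to show that for every $g$ there is an arrow $g:(0,e_0)\to(a,e)$. We use three kinds of arrows.

(i) A constant $g_0\in G$ gives $(a,e)\to(a,\Ad(g_0)e)$.

(ii) The germ $\exp(azf_0)$ gives $(0,e_0)\to(a,e_0)$, because
$$\begin{bmatrix}1&\frac1{z(w-a)}\\0&1\end{bmatrix}
\begin{bmatrix}1&0\\az&1\end{bmatrix}
\begin{bmatrix}1&-\frac1{zw}\\0&1\end{bmatrix}=
\begin{bmatrix}\frac w{w-a}&0\\az&\frac{w-a}w\end{bmatrix}.$$

(iii) Let $x(z)$ be a germ in $\g$ with $x(0)=0$ and $(\ad e_0)^2x'(0)=0$. Then $\exp x$ gives $(0,e_0)\to(0,e_0)$. Indeed $(\ad e_0)^3=0$, so
$$\Ad(u_{0,e_0})x=x+\frac{[e_0,x]}{zw}+\frac{[e_0,[e_0,x]]}{2z^2w^2},$$
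which has no pole along $z=0$.

The operator $(\ad e_0)^2$ has rank one, and $\g=\C f_0\oplus\Ker(\ad e_0)^2$. So there is an $a$ for which the derivative at $0$ of $\exp(-azf_0)g(0)^{-1}g(z)$ lies in $\Ker(\ad e_0)^2$. Taking the logarithm, we get $g=g(0)\exp(azf_0)\exp x$ with $x$ as in (iii). This proves existence.

A framed isomorphism $P_{a,e}\to P_{a',e'}$ is constant on each fibre over $z\neq0$, so it is the identity in the first chart. For fixed general $w$, the matrix of $u_{a',e'}u_{a,e}^{-1}$ in a faithful representation is then a polynomial in $1/z$ with no pole at $z=0$. It therefore equals its constant term $1$. Hence $e/(w-a)=e'/(w-a')$ for general $w$, that is, $(a,e)=(a',e')$.
\end{proof}

\subsection{Proof of the key lemma for $\xi=0$}

Let $P$ be as in Lemma \ref{good}(2), and choose a framing along $D$. Over $C\setminus\{z_1,\dots,z_k\}$ the bundle is trivial on every fibre, so it is a pull-back from the base. There the framing extends uniquely to a trivialization. At each $z_i$, Lemma \ref{local} gives a pair $(a_i,e_i)$; let $y$ be the resulting set of triples. By the uniqueness of the trivialization, the identity of the trivial bundle extends across the fibres $\pi^{-1}(z_i)$ to a holomorphic isomorphism $P(y)\to P$. It is algebraic by GAGA.

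An isomorphism $P(y)\to P(y')$ restricts on $D$ to a constant $g\in G$, so it equals $g$ in the first chart. The two bundles have the same jumping fibres, and by the uniqueness in Lemma \ref{local} the element $g$ carries $y$ to $y'$. Conversely, such a $g$ defines an isomorphism.

Finally let $E=P(y)[V]$. Riemann--Roch gives $c_2(E)=-\chi(E(-1))$. Since $\pi_*\sigma^*E(-1)=0$, this is the length of the torsion sheaf $R^1\pi_*\sigma^*E(-1)$. Each $z_i$ contributes the same length, so it is enough to treat $k=1$. In that case $P(y)$ is induced through $\varphi$ from the rank $2$ bundle given by the same construction. For this bundle the length is $1$, because the extension class in \eqref{factor} has a simple zero. The splitting principle now gives $c_2(E)=\frac12\tr_V\big((\theta^\vee)^2\big)$. For $V=\g$ we obtain $c=2h^\vee k$, so $k$ is determined by $c$. \qed

\begin{rem}\label{O}
For $G=\SO(r)$, the arguments on isomorphisms apply unchanged to the associated $\Or(r)$-bundles. In Lemma \ref{key}(1) one replaces $G$ by $\Or(r)$. In Lemma \ref{key}(2) one replaces $\Aut R$ by $\Gm\times\Or(W)$, where $\Or(W)$ is the group of isometries of the bundle $W$ in \eqref{W}.
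\end{rem}

\section{Low-dimensional cases and rationality}

\subsection{Ranks three and four}

Let $\cM(\Delta)$ be the moduli space of stable rank $2$ bundles on $\PP^2$ with $4c_2-c_1^2=\Delta$, up to twist. It is non-empty if and only if $\Delta$ belongs to
$$\Sigma=\{\Delta>0\mid\Delta\equiv0,3\ (\mathrm{mod}\ 4),\ \Delta\ne4\}.$$
It is then irreducible and rational of dimension $\Delta-3$; see \cite{OSS,Bar,Hu79,ES,Mae}.

\begin{prop}\label{low}
Theorem \ref{main} holds for $r=3$ and $r=4$. More precisely, $\Mo(3,n)$ is birational to $\cM(n)$. The components of $\Mo(4,n)$ correspond to the unordered pairs $\{\Delta_1,\Delta_2\}$ of elements of $\Sigma$ with sum $2n$, other than $\{3,3\}$. Such a component is birational to $\cM(\Delta_1)\times\cM(\Delta_2)$ if $\Delta_1\ne\Delta_2$, and to $\Sym^2\cM(n)$ otherwise.
\end{prop}

\begin{proof}
We have $\SO(3)=\GL(2)/\Gm$ and
$$\SO(4)=\{(g_1,g_2)\in\GL(2)^2\mid\det g_1\det g_2=1\}/\Gm.$$
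The Brauer group of $\PP^2$ is zero, so bundles lift along these quotients. Thus the orthogonal bundles of rank $3$ are the bundles $\End_0F$ of traceless endomorphisms, with $\rk F=2$. Those of rank $4$ are the products $F_1\otimes F_2$, with $\rk F_i=2$ and $c_1(F_1)+c_1(F_2)=0$. If the orthogonal bundle is stable, then so are $F$ and the $F_i$.

For the converse we use that tensor products of polystable bundles are polystable \cite[Theorem 3.2.11]{HL}. If $F$ is stable, then $\End_0F$ is polystable of rank $3$ and degree $0$, and has no sections. So it is stable. It determines $F$ up to twist, and its second Chern class is $\Delta(F)$. This settles rank $3$.

Let $F_1,F_2$ be stable, and put $E=F_1\otimes F_2$ and $A_i=\End_0F_i$. Then $E$ is polystable and $\hh^0(\End E)=1+\dim\Hom(A_1,A_2)$. So $E$ is stable exactly when $A_1\not\simeq A_2$. Moreover $\Lambda^2E=A_1\oplus A_2$. This shows that $2n=\Delta(F_1)+\Delta(F_2)$, and that $E$ determines the unordered pair of the $F_i$ up to twist. Any two discriminants with even sum can occur, since the first Chern classes then have the same parity. The exception is $\{3,3\}$, because $\cM(3)$ is a point.

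So $\Mo(4,n)$ is a disjoint union of irreducible constructible subsets of dimension $2n-6$, one for each pair in the statement. Their closures are the components, and they are rational because symmetric powers of rational varieties are rational \cite{Mat}. To count them, write $\Delta_i=4m_i$ with $m_i\ge2$ and $m_1+m_2=n/2$ if $n$ is even. If $n$ is odd, write $\Delta_i=4m_i-1$ with $m_i\ge1$ and $m_1+m_2=(n+1)/2$. This gives the stated numbers, and shows that $\Mo(4,n)\neq\emptyset$ exactly for $n\ge5$, $n\ne6$. In both ranks, the splitting type is given by the Grauert--M\"ulich theorem for rank $2$ bundles.
\end{proof}

\begin{lem}\label{six}
The spaces $\Mo(5,6)$ and $\Mo(6,6)$ are empty.
\end{lem}

\begin{proof}
Suppose that $E$ belongs to one of them. Let $E'$ be $E\oplus\OO$ in rank $5$, and $E$ in rank $6$. As in the proof of Lemma \ref{step}, every rank $3$ subsheaf of $E'$ has negative degree.

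The obstruction to lifting $E'$ from $\SO(6)$ to its double cover $\SL(4)$ lies in $\HH^2(\PP^2,\mathbb Z/2)$. It is detected on a line, so it vanishes by \eqref{parity}. Hence $E'=\Lambda^2F\simeq\Lambda^2F^*$, where $F$ has rank $4$, $c_1(F)=0$ and $c_2(F)=3$. Since $\chi(F)=1$, Serre duality shows that $F$ or $F^*$ has a section; say $F$ does. Its saturation is $\OO(d)\subset F$ with $d\ge0$. Then $\OO(d)\otimes(F/\OO(d))$ is a rank $3$ subsheaf of $\Lambda^2F$ of degree $2d\ge0$, a contradiction.
\end{proof}

\subsection{Rationality}

Let $r\ge5$, and assume that $M=\Mo(r,n)$ is non-empty. All quotients in this subsection are birational quotients. In characteristic zero, a dominant rational map is determined up to birational equivalence by its general fibres. So Lemma \ref{key} and Remark \ref{O} give birational equivalences
\begin{equation}\label{models}
M\sim\begin{cases}N_R/(\Gm\times\Or(W))&\text{if }n=2b-1,\\[2pt]
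\Sym^k(\C^2\times\Omega)/\Or(r)&\text{if }n=2k.\end{cases}
\end{equation}

\begin{prop}\label{odd}
If $n$ is odd, then $M$ is rational.
\end{prop}

\begin{proof}
We use two standard facts. First, for $1\le m\le d$ the invariant field of $\Or(m)$ on $d$ vectors of $\C^m$ is freely generated by the scalar products $s_{ij}$ with $i\le j$ and $i\le m$. Second, the quotient of an affine space by a diagonal torus action is rational.

Put $V_j=\HH^1(C,\cV(j-b))$ for $j=-1,0,1$. Since $n\ge5$, it has dimension $n-2-2j$. If $b$ is even, then $N_R=\C^{r-2}\otimes V_0$ and $\Or(W)=\Or(r-2)$. The remaining $\Gm$ scales the $s_{ij}$, and the two facts give the result.

If $b$ is odd, then
\begin{gather*}
N_R=V_{-1}\oplus(\C^{r-4}\otimes V_0)\oplus V_1,\\
\Or(W)=(\Gm\times\Or(r-4))\ltimes\big(\C^{r-4}\otimes\HH^0(\OO(1))\big).
\end{gather*}
An element $u$ of the unipotent factor fixes the component $x\in V_{-1}$, and adds the product $ux$ to the middle component.

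For general $x$, the map $\HH^0(\OO(1))\to V_0$, $s\mapsto sx$, is injective. Indeed, the component of $x$ in $\HH^1(\OO(-b-1))$ is a general linear form on binary forms of degree $b-1\ge2$. It does not vanish on all the multiples of any $s\ne0$. So there is a fixed subspace $V_0'\subset V_0$ of codimension $2$ which is complementary to the image of this map for general $x$. The subspace
$$N'=V_{-1}\oplus(\C^{r-4}\otimes V_0')\oplus V_1$$
then meets the general orbit of the unipotent factor exactly once. It is stable under $\Gm^2\times\Or(r-4)$, so $M\sim N'/(\Gm^2\times\Or(r-4))$. We have $\dim V_0'=n-4\ge r-4$. The torus acts diagonally on $V_{-1}$, on $V_1$ and on the $s_{ij}$, and the two facts apply again.
\end{proof}

\begin{prop}\label{even}
If $n=2k$ with $k$ odd, then $M$ is stably rational.
\end{prop}

\begin{proof}
Let $\bar G=\Or(r)/\{\pm1\}$ and $Z=\Sym^k(\C^2\times\Omega)$. The action of $\bar G$ on $Z$ is generically free, because a stable bundle has no isometries other than $\pm1$. So it defines a $\bar G$-torsor $\tau$ over $K=\C(M)$. The orbit $\Omega\subset\Lambda^2\C^r$ is an equivariant $\Gm$-bundle over the variety $\Gamma$ of isotropic planes in $\C^r$. Any twist of $\Gamma$ is projective homogeneous. If it has a rational point, it is rational, by the Bruhat decomposition.

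\emph{Claim 1. The twist ${}^\tau\Gamma$ has a $K$-point.}

The torsor $\tau$ corresponds to a central simple $K$-algebra $A$ with orthogonal involution, and ${}^\tau\Gamma$ is its variety of isotropic right ideals of reduced dimension $2$ \cite{KMRT}. Marking one of the $k$ points gives a cover of $Z$ of degree $k$, with an equivariant map to $\Gamma$. So ${}^\tau\Gamma$ has a point over an extension of $K$ of odd degree $k$. The index of $A$ is a power of $2$ dividing $2k$, so it is at most $2$.

If $A$ is split, the claim follows from Springer's theorem that the Witt index does not change in extensions of odd degree. Otherwise we use its analogue \cite{PSS}: an anisotropic hermitian form over a quaternion division algebra with an involution of the first kind stays anisotropic over extensions of odd degree. It shows that the involution is isotropic over $K$. A minimal isotropic right ideal then has reduced dimension $2$.

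\emph{Claim 2. There is a $\bar G$-equivariant vector bundle $B\to\Gamma$ on which $\bar G$ acts generically freely, with $B/\bar G$ rational.}

If $r$ is odd, then $\bar G=\SO(r)$, and we take $B=\Gamma\times(\C^r)^{r-3}$. After choosing a basis of the plane we have $r-1$ vectors. The group $\SO(r)$ acts simply transitively on the tuples with a given non-degenerate Gram matrix. The Gram matrices that occur have a zero $2\times2$ corner, and are otherwise general. So $B/\bar G$ is the quotient of $(\C^2)^{r-3}\oplus S^2\C^{r-3}$ by $\GL(2)$. This action is generically free, with rational quotient.

If $r=2m$, take $B=\mathcal Hom(\Pi,\C^r)^{\oplus(m-1)}$, where $\Pi$ is the tautological plane. A general point of $B$ identifies $\C^r$ with $\Pi\otimes\C^m$. So $B/\bar G$ is the space of quadratic forms on $\C^2\otimes\C^m$ that vanish on the first copy of $\C^2$, modulo $\GL(2)/\{\pm1\}=\Gm\times\PGL(2)$. Here $\Gm$ acts by scalars with weight $\pm1$. As a representation of $\PGL(2)=\SO(3)$, the space is a sum of $\binom{m+1}2-1\ge5$ copies of $\C^3$ and $\binom m2\geq3$ trivial summands. Again the action is generically free, with rational quotient.

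Now consider $(Z\times B)/\bar G$. Its generic fibre over $M$ is a vector bundle over ${}^\tau\Gamma$, which is rational by Claim 1. Its generic fibre over $B/\bar G$ is $\Sym^k(\A^2\times{}^{\tau'}\Omega)$, where $\tau'$ is the torsor defined by $B$. The map $B\to\Gamma$ gives a rational point of ${}^{\tau'}\Gamma$. So ${}^{\tau'}\Omega$ is rational, and the fibre is rational by \cite{Mat}. Thus $M$ is stably birational to the rational variety $B/\bar G$.
\end{proof}

\section{Concluding remarks}

\subsection{Existence for other groups}

For a simple Lie algebra $\g$, let $t(\g)$ be the least number of elements of $\Omega$ which generate it. Cohen, Steinbach, Ushirobira and Wales \cite{CSUW} computed these numbers:
$$\begin{array}{c|cccccc}
\g&A_l&B_l\ (l\ge3)&C_l\ (l\ge2)&D_l\ (l\ge4)&E_6,E_7,E_8,F_4&G_2\\ \hline
t(\g)&l+1&l+1&2l&l&5&4
\end{array}$$

\begin{prop}
Let $G$ be simple. There is a $G$-bundle on $\PP^2$ of type $(0,2h^\vee k)$ whose adjoint bundle is stable if and only if $k\ge t(\g)$.
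\end{prop}

\begin{proof}
By Lemma \ref{key} and the openness of stability, it suffices to consider the bundles $P(y)$. We claim that $E=P(y)[V]$ is stable if and only if no proper non-zero subspace of $V$ is invariant under all the $e_i$.

An invariant subspace gives a subbundle of $E$ away from finitely many points. It has unipotent transition functions, hence degree $0$. Conversely, suppose that the semistable bundle $E$ has a saturated subsheaf of degree $0$ and rank $s$, with $0<s<\dim V$. Its determinant gives a section of $\Lambda^sE$. On $X$ this section is constant along $D$ and along the general fibre. So in the first chart it is a constant decomposable vector $\omega\in\Lambda^sV$. Since it is regular along $\pi^{-1}(z_i)$, we get $e_i\omega=0$. Thus the subspace defined by $\omega$ is invariant, which proves the claim.

Take $V=\g$. The case $k=0$ is trivial. For $k\ge1$, the subalgebra generated by the $e_i$ is a non-zero invariant subspace. If it is all of $\g$, then the invariant subspaces are ideals. So $\ad P(y)$ is stable exactly when the $e_i$ generate $\g$.
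\end{proof}

For example, $E_8$-bundles with stable adjoint bundle exist exactly for $k\ge5$. In types $A$ and $C$ one finds the bound $c_2\ge\rk$ of \cite{Hu80,Ott}. For $\SO(r)$ the table agrees with Theorem \ref{main} for even $n$, including the gap at $n=6$, since $\mathfrak{so}_5$ and $\mathfrak{so}_6$ have types $C_2$ and $A_3$.

\subsection{Further questions}

For $r\ge5$ and $4\mid n$ we have proved unirationality only. Deciding stable rationality in that range includes a classical problem. For even $n\ge8$, the monads of \cite{AB} show that $\Mo(n,n)$ is birational to the space of pairs of skew-Hamiltonian matrices modulo $\Sp(n)$. Up to stable equivalence, its function field is the centre of the generic algebra of degree $n$ with symplectic involution; see \cite{ST} for results on that field. It would be interesting to know whether, for $r\ge5$, the stable birational class of $\Mo(r,n)$ depends only on the highest power of $2$ dividing both $r$ and $n$.

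\begin{thebibliography}{KMRT}

\bibitem[AB]{AB} R. Abuaf and A. Boralevi, \emph{Orthogonal bundles and skew-Hamiltonian matrices}, Canad. J. Math. 67 (2015), 961--989. Numbering refers to arXiv:1312.0963.

\bibitem[AMM]{AMM} A. V. Andrade, S. Marchesi and R. M. Mir\'o-Roig, \emph{Irreducibility of the moduli space of orthogonal instanton bundles on $\PP^n$}, arXiv:1803.11237.

\bibitem[Bal]{Bal} V. Balaji, \emph{Principal bundles on projective varieties and the Donaldson--Uhlenbeck compactification}, J. Differential Geom. 76 (2007), 351--398.

\bibitem[Bar]{Bar} W. Barth, \emph{Moduli of vector bundles on the projective plane}, Invent. Math. 42 (1977), 63--91.

\bibitem[BFG]{BFG} A. Braverman, M. Finkelberg and D. Gaitsgory, \emph{Uhlenbeck spaces via affine Lie algebras}, in The unity of mathematics, Progr. Math. 244, Birkh\"auser, 2006, 17--135.

\bibitem[Ch1]{Ch1} J. Choy, \emph{Moduli spaces of framed symplectic and orthogonal bundles on $\PP^2$ and the K-theoretic Nekrasov partition functions}, arXiv:1609.09780.

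\bibitem[Ch2]{Ch2} J. Choy, \emph{Geometry of Uhlenbeck partial compactification of orthogonal instanton spaces and the K-theoretic Nekrasov partition functions}, Adv. Math. 330 (2018).

\bibitem[CSUW]{CSUW} A. M. Cohen, A. Steinbach, R. Ushirobira and D. Wales, \emph{Lie algebras generated by extremal elements}, J. Algebra 236 (2001), 122--154.

\bibitem[ES]{ES} G. Ellingsrud and S. A. Str{\o}mme, \emph{On the rationality of the moduli space for stable rank-2 vector bundles on $\PP^2$}, Lecture Notes in Math. 1273, Springer, 1987, 363--371.

\bibitem[Gro]{Gro} A. Grothendieck, \emph{Sur la classification des fibr\'es holomorphes sur la sph\`ere de Riemann}, Amer. J. Math. 79 (1957), 121--138.

\bibitem[HiL]{HiL} A. Hirschowitz and Y. Laszlo, \emph{Fibr\'es g\'en\'eriques sur le plan projectif}, Math. Ann. 297 (1993), 85--102.

\bibitem[Hu79]{Hu79} K. Hulek, \emph{Stable rank-2 vector bundles on $\PP_2$ with $c_1$ odd}, Math. Ann. 242 (1979), 241--266.

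\bibitem[Hu80]{Hu80} K. Hulek, \emph{On the classification of stable rank-$r$ vector bundles over the projective plane}, in Vector bundles and differential equations, Progr. Math. 7, Birkh\"auser, 1980, 113--144.

\bibitem[Hur]{Hur} J. Hurtubise, \emph{Instantons and jumping lines}, Comm. Math. Phys. 105 (1986), 107--122.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[JMW]{JMW} M. Jardim, S. Marchesi and A. Wi{\ss}dorf, \emph{Moduli of autodual instanton bundles}, arXiv:1401.6635.

\bibitem[KMRT]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The book of involutions}, Amer. Math. Soc., 1998.

\bibitem[Mae]{Mae} T. Maeda, \emph{An elementary proof of the rationality of the moduli space for rank 2 vector bundles on $\PP^2$}, Hiroshima Math. J. 20 (1990), 103--107.

\bibitem[Mat]{Mat} A. Mattuck, \emph{The field of multisymmetric functions}, Proc. Amer. Math. Soc. 19 (1968), 764--765.

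\bibitem[OSS]{OSS} C. Okonek, M. Schneider and H. Spindler, \emph{Vector bundles on complex projective spaces}, Birkh\"auser, 1980.

\bibitem[Ott]{Ott} G. Ottaviani, \emph{Symplectic bundles on the plane, secant varieties and L\"uroth quartics revisited}, Quad. Mat. 21 (2007), 315--352.

\bibitem[PSS]{PSS} R. Parimala, R. Sridharan and V. Suresh, \emph{Hermitian analogue of a theorem of Springer}, J. Algebra 243 (2001), 780--789.

\bibitem[Ram]{Ram} A. Ramanathan, \emph{Deformations of principal bundles on the projective line}, Invent. Math. 71 (1983), 165--191.

\bibitem[ST]{ST} D. J. Saltman and J.-P. Tignol, \emph{Generic algebras with involution of degree $8m$}, J. Algebra 258 (2002), 535--542.

\bibitem[Sch]{Sch} R. L. E. Schwarzenberger, \emph{Vector bundles on algebraic surfaces}, Proc. London Math. Soc. (3) 11 (1961), 601--622.

\bibitem[Wal]{Wal} C. Walter, \emph{Irreducibility of moduli spaces of semistable sheaves on birationally ruled surfaces}, arXiv:alg-geom/9311005.

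\end{thebibliography}

\end{document}
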